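\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\providecommand{\aut}{\mathop{\rm Aut \,}\nolimits}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Subdegree growth of primitive groups]{A short proof of Smith's
theorem on subdegree growth in infinite primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20 B 15, 05 C 25}


\begin{abstract}
Let $G$ be an infinite primitive permutation group whose point
stabilisers have only finite orbits. Listing the sizes of the orbits of
one stabiliser from the smallest upwards gives the lower subdegree
sequence $1 = m_0 \leq m_1 \leq \cdots$.

In response to a question of Adeleke and Neumann, Smith proved that if
$G$ is not distance-transitive then
$\liminf m_r^{1/r} \leq \sqrt{2m_1-1}$, and that if $G$ also has more
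than one end then $m_r$ grows at most polynomially.

We give a short, elementary and self-contained proof of these results.
A separate argument then shows that $m_r^{1/r} \to 1$ whenever $G$ is
not distance-transitive, which confirms two conjectures of Smith.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a primitive group of permutations of an infinite set
$\Omega$, acting on the right, and $\alpha \in \Omega$ is fixed. The
orbits of the stabiliser $G_\alpha$ are the {\em suborbits} of $G$, and
their sizes are its {\em subdegrees}. We assume that $G$ is {\em
locally finite}, meaning that every suborbit is finite.

An {\em orbital graph} of $G$ is an undirected graph
$(\Omega, \{\alpha,\beta\}^G)$ with $\beta \neq \alpha$. Such a graph is
vertex- and edge-transitive and has finite valency. By primitivity it is
connected and is not bipartite. (Connectedness also shows that local
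finiteness of $G$ follows once one non-trivial suborbit and its pair are
known to be finite.) The ends of an orbital graph are the {\em
permutation-ends} of $G$. We call $G$ {\em distance-transitive} if it
has an orbital graph in which, for every $r$, it is transitive on the
ordered pairs of vertices at distance $r$.

A {\em lobe} of a connected graph is a maximal connected subgraph with
no cut vertex of its own; a single edge may be a lobe. Every edge and
every cycle lies in exactly one lobe, and the incidence graph of
vertices and lobes is a tree. We write $\Gamma(m, K_{t+1})$ for the
connected graph in which each vertex lies in $m$ lobes, all of them
complete graphs on $t+1$ vertices.

Adeleke and Neumann \cite[Remark 29.8]{AN} asked whether subdegrees grow
fastest in the distance-transitive groups. Smith \cite{Smith} showed by
example that several subdegrees can each occur infinitely often, so the
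question needs a careful formulation. Arrange the suborbits in order of
non-decreasing size, as a possibly transfinite sequence. The least
possible length of this sequence is the {\em height} of $G$, and the
first $\omega$ sizes $1 = m_0 \leq m_1 \leq \cdots$ form the {\em lower
subdegree sequence}. Thus $m_r \leq M$ precisely when at least $r$
non-trivial suborbits have size at most $M$. Smith's answer to the
question is contained in the next two statements.

\begin{thm} \label{thm:main}
Let $G$ be an infinite locally finite primitive group with lower
subdegree sequence $(m_r)$.
\begin{enumerate}
\item If $G$ is distance-transitive, then it acts distance-transitively
on $\Gamma(m,K_{t+1})$ for some $m,t \geq 2$. It has height $\omega$,
and $m_r = m(m-1)^{r-1}t^r$ for $r \geq 1$. In particular $(m_r)$ grows
exponentially, with
\[ \lim_{r \to \infty} m_r^{1/r} = \frac{m-1}{m}\, m_1. \]
\item If $G$ is not distance-transitive and has more than one
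permutation-end, then there is a constant $D$ such that $m_r \leq r^D$
for all $r \geq 2$.
\item If $G$ is not distance-transitive, then
\[ \limsup_{r \to \infty} m_r^{1/r} \leq \sqrt{m_1}. \]
\end{enumerate}
\end{thm}

\begin{cor} \label{cor:main}
The inequality $\liminf m_r^{1/r} > \sqrt{2m_1-1}$ holds if and only if
$G$ acts distance-transitively on $\Gamma(m,K_{t+1})$ with $m>2$ and
$t \geq 2$, or with $m=2$ and $t \geq 4$.
\end{cor}

In the numbering of the arXiv version of \cite{Smith}, parts (i) and
(ii) give Theorem~4.9, where polynomial growth is likewise proved in the
sense of an upper bound. Part (iii) slightly sharpens Theorem~4.10,
which asserts $\liminf m_r^{1/r} \leq \sqrt{2m_1-1}$. The corollary is
Corollary~4.11.

Smith's proof uses a theorem of Praeger \cite{Praeger} on
arc-transitive digraphs, the classification of infinite locally finite
distance-transitive graphs by Macpherson \cite{Macpherson} and Ivanov
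\cite{Ivanov}, and a structure theorem for primitive groups with more
than one end \cite{SmithOrb}. The last rests on the work of M\"oller
\cite{Moller}, and so on the theory of structure trees
\cite{DD, Dunwoody}. We keep Smith's division into cases by the number
of ends, but assume none of these results.

Three observations shorten the argument. First, a minimal member of a
nested family of cuts exhibits a cut vertex directly, so no structure
tree is built and no lobes have to be analysed. Second, once $G$ fails
to be transitive on the routes through $n$ lobes, each further lobe
doubles the number of suborbits obtained. This replaces Smith's
Fibonacci count, and the only alternative to it is case (i), so no
classification is needed. Third, if infinitely many spheres are single
suborbits then local geodesics are geodesics. This replaces the case
analysis of intersection numbers in \cite[Lemma~4.7 and
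Theorem~4.8]{Smith}. Ideas taken from elsewhere are credited where they
appear.

Theorem~\ref{thm:main} and its corollary are proved in
Sections~\ref{sec:prelim}--\ref{sec:structure}. Section~\ref{sec:ends},
which is not needed for them, uses a compactness argument to go further.

\begin{thm} \label{thm:subexp}
If an infinite locally finite primitive group is not
distance-transitive, then $m_r^{1/r} \to 1$.
\end{thm}

Hence $(m_r)$ grows exponentially if and only if $G$ is
distance-transitive, and in that case $G$ has $2^{\aleph_0}$
permutation-ends. These are Conjectures~4.12 and~5.3 of \cite{Smith}.

\section{Enumeration and cuts} \label{sec:prelim}

Let $\Gamma = (\Omega, \{\alpha,\beta\}^G)$ be any orbital graph, with
distance function $d$, and put $s := |\beta^{G_\alpha}|$. Spheres and
balls are taken in $\Gamma$ and centred at $\alpha$. Let $N_r$ be the
number of non-trivial suborbits in the ball of radius $r$. Our first
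lemma reduces everything to lower bounds on $N_r$.

\begin{lemma} \label{lem:size}
For all $r \geq 1$ we have $m_{N_r} \leq s^r$.
\end{lemma}

\begin{proof}
Put $q := |\beta^{G_\alpha}|/|\alpha^{G_\beta}|$, and let $H$ be the
pointwise stabiliser of an odd cycle of $\Gamma$. For consecutive
vertices $x,y$ of the cycle,
\[ \frac{|G_x:H|}{|G_y:H|} = \frac{|G_x:G_{x,y}|}{|G_y:G_{x,y}|}
   = q^{\pm 1}. \]
Multiplying round the cycle shows that an odd power of $q$ equals $1$,
so $q=1$. Hence $|y^{G_x}| = s$ whenever $x$ and $y$ are adjacent. A
path of length at most $r$ from $\alpha$ therefore has at most $s^r$
images under $G_\alpha$, and so has its last vertex.
\end{proof}

For $A \subseteq \Omega$ write $A^* := \Omega \setminus A$, and let
$\partial A$ be the set of edges of $\Gamma$ between $A$ and $A^*$.
Since $\Gamma$ is connected, $\partial A$ determines $A$ up to
complementation. We call $A$ a {\em cut} if $A$ and $A^*$ are infinite
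and $\partial A$ is finite. To say that $\Gamma$ has more than one end
is to say that it has a cut.

For a cut $A$, let $\|A\|_k$ be the number of pairs
$(x,y) \in A \times A^*$ with $d(x,y)=k$. This is finite, as $x$ and $y$
lie within distance $k$ of $\partial A$. The edges of any other orbital
graph all have the same length in $\Gamma$, so all orbital graphs have
the same cuts.

\section{Groups with more than one permutation-end} \label{sec:many}

Two sets $B,C \subseteq \Omega$ are {\em nested} if one of $B \cap C$,
$B \cap C^*$, $B^* \cap C$, $B^* \cap C^*$ is empty. The next lemma is a
case of a theorem of Dunwoody \cite{Dunwoody}, of which Kr\"on
\cite{Kron} has given a short proof. We use instead Bergman's device
\cite{Bergman} of minimising a lexicographic norm. The finiteness
statement in the first half of the proof is due to Thomassen and Woess
\cite{TW}.

\begin{lemma} \label{lem:nested}
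If $\Gamma$ has a cut, then it has a cut $A$ such that any two members
of $\mathcal{H} := \{A^g, (A^*)^g \mid g \in G\}$ are nested.
\end{lemma}

\begin{proof}
Call a cut {\em thin} if its boundary has the least possible size.
Neither side of a thin cut has a finite component, since moving one to
the other side would shrink the boundary. So if a thin cut contains
$\alpha$ but not $\beta$, both its sides meet every sphere of positive
radius. There are only finitely many such cuts. Otherwise a sequence
$(A_n)$ of distinct ones converges pointwise to a set $B$. Spheres are
finite, so $B$ and $B^*$ meet them all too. Each edge of $\partial B$
lies in $\partial A_n$ for all large $n$. Thus $B$ is a cut, and thinness
forces $\partial B = \partial A_n$, and so $B = A_n$, for all large $n$.
This is a contradiction.

Order the sequences $\|A\| := (\|A\|_1, \|A\|_2, \ldots)$
lexicographically. They are unchanged by $G$ and by complementation, so
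by edge-transitivity only finitely many arise from thin cuts. We may
therefore choose a cut $A$ with $\|A\|$ least.

Suppose $B,C \in \mathcal{H}$ are not nested. If $B \cap C$ or
$B^* \cap C^*$ is finite, then $B \cap C^*$ and $B^* \cap C$ are both
infinite. So, replacing $C$ by $C^*$ if necessary, we may assume that
$B \cap C$ and $B \cup C$ are cuts. Counting pairs gives
\[ \|B \cap C\|_k + \|B \cup C\|_k = \|B\|_k + \|C\|_k - 2e_k, \]
where $e_k$ is the number of pairs in
$(B \setminus C) \times (C \setminus B)$ at distance $k$. Some $e_k$ is
positive, so $\|B \cap C\| + \|B \cup C\| < 2\|A\|$, contrary to the
choice of $A$.
\end{proof}

From this we can read off the only part of M\"oller's theorem
\cite{Moller} that we require.

\begin{lemma} \label{lem:cutvertex}
If $\Gamma$ has a cut, then some orbital graph of $G$ has a cut vertex.
\end{lemma}

\begin{proof}
Take $\mathcal{H}$ as above, and let $\mathcal{H}(x,y)$ consist of the
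members that contain $x$ but not $y$. This set is finite, because the
boundaries of its members all have the same diameter and all meet a
fixed path from $x$ to $y$. Complementation gives
$|\mathcal{H}(x,y)| = |\mathcal{H}(y,x)|$. Let $\Sigma$ be an orbital
graph whose edges minimise this number among pairs of distinct vertices.

Fix $x \in A$. By the finiteness just shown, there is a set $B$ that is
minimal among the members of $\mathcal{H}$ containing $x$. Let
$y \in B \setminus \{x\}$ and $z \in B^*$. We claim that
\[ \mathcal{H}(y,x) \subsetneq \mathcal{H}(y,z). \]
Suppose some $C \in \mathcal{H}(y,x)$ contains $z$. Then
$y \in B \cap C$, $x \in B \cap C^*$ and $z \in B^* \cap C$, so
nestedness gives $B^* \cap C^* = \emptyset$. Hence
$x \in C^* \subsetneq B$, contrary to minimality. This proves the
inclusion, and $B$ itself shows that it is strict. Thus $y$ and $z$ are
not adjacent in $\Sigma$, and $x$ separates $B \setminus \{x\}$ from
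$B^*$ in $\Sigma$.
\end{proof}

\begin{thm} \label{thm:doubling}
If $\Gamma$ has a cut, then either $G$ acts distance-transitively on
some $\Gamma(m,K_{t+1})$ with $m,t \geq 2$, or there is a positive
integer $c$ such that $N_{cj} \geq 2^j$ for all $j \geq 1$.
\end{thm}

\begin{proof}
Let $\Sigma$ be an orbital graph with a cut vertex, so that every vertex
lies in the same number $m \geq 2$ of lobes. The group $G$ is transitive
on incident vertex--lobe pairs. Indeed, by edge-transitivity each orbit
on such pairs is represented at one end of every edge. Two distinct
orbits would therefore make every lobe bipartite, whereas $\Sigma$ has an
odd cycle.

A {\em chain of length $n$} is a sequence $x_0, \ldots, x_n$ in which
$x_{i-1}$ and $x_i$ are distinct vertices of a lobe $\Lambda_i$, and
consecutive lobes $\Lambda_i$ are distinct. As vertices and lobes form a
tree, there is exactly one chain from any vertex to any other.

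Suppose $G$ is transitive on the chains of each length. Length one shows
that the lobes are complete graphs of a common size $t+1$, and
$t \geq 2$ because there is an odd cycle. So
$\Sigma = \Gamma(m,K_{t+1})$, its chains are its geodesics, and $G$ acts
distance-transitively.

Otherwise, let $n \geq 1$ be least such that $G$ has distinct orbits
$O_1, O_2$ on chains of length $n$. For each $i \in \{1,2\}$, any chain
of length at least $n-1$ can be prolonged by one vertex so that its last
$n$ steps form a member of $O_i$. For $n \geq 2$ this follows from
transitivity on chains of length $n-1$. For $n=1$ it follows from
transitivity on incident pairs, which lets us take the new step in any
lobe containing the last vertex.

Fix a chain of length $n-1$ starting at $\alpha$, and prolong it $j$
times, choosing $O_1$ or $O_2$ each time. The resulting $2^j$ chains lie
in different $G$-orbits. Since a chain is determined by its ends, their
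last vertices lie in $2^j$ different non-trivial suborbits. Each added
step has one of at most two lengths in $\Gamma$, so these vertices lie
within distance $cj$ of $\alpha$, with $c$ independent of $j$.
\end{proof}

\section{Subdegree growth and group structure} \label{sec:structure}

A walk is a {\em $k$-local geodesic} if all its subwalks of length at
most $k$ are geodesics. The next lemma exploits the monotonicity of
intersection numbers, as Macpherson \cite{Macpherson} and Smith do, but
needs only one of those numbers.

\begin{lemma} \label{lem:local}
If infinitely many spheres are single suborbits, then for some $k$ every
$k$-local geodesic in $\Gamma$ is a geodesic.
\end{lemma}

\begin{proof}
Let $\mathcal{R}$ be the infinite set of $r \geq 1$ for which $G$ is
transitive on ordered pairs at distance $r$. Let $E(x,y)$ be the set of
neighbours $z$ of $y$ with $d(x,z) = d(x,y)+1$. If $x'$ lies on a
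geodesic from $x$ to $y$, then $E(x,y) \subseteq E(x',y)$. When
$d(x,y) = r \in \mathcal{R}$, the size $b_r$ of $E(x,y)$ depends only on
$r$. Choose $R \in \mathcal{R}$ with $b_R$ least, and put $k := R+1$.

Let $x_0, \ldots, x_n$ be a $k$-local geodesic with $n > R$, and take
$r \in \mathcal{R}$ with $r \geq n$. Geodesics of length $r$ exist and
$R \in \mathcal{R}$, so we can prolong $x_0, \ldots, x_R$ backwards to a
geodesic $x_{R-r}, \ldots, x_R$. We now slide this window of length $r$
along the walk. If $x_{j-r}, \ldots, x_j$ is a geodesic and
$R \leq j < n$, then
\[ E(x_{j-r},x_j) \subseteq E(x_{j-R},x_j), \]
with equality because $b_r \geq b_R$. The right-hand side contains
$x_{j+1}$, so $x_{j-r}, \ldots, x_{j+1}$ is a geodesic. By induction
$x_{n-r}, \ldots, x_n$ is a geodesic, and it contains the given walk.
\end{proof}

For Cayley graphs, Gilman, Hermiller, Holt and Rees \cite{GHHR} showed
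that this property forces the group to be virtually free. We need only
one cut, which their method of shortening a walk near its end provides.

\begin{lemma} \label{lem:cut}
If every $k$-local geodesic in $\Gamma$ is a geodesic, then $\Gamma$ has
a cut.
\end{lemma}

\begin{proof}
Let $A$ be the set of vertices closer to $\beta$ than to $\alpha$, that
is, those reached from $\alpha$ by a geodesic whose first step is to
$\beta$. By edge-transitivity $\{\alpha,\beta\}$ is the middle edge of
arbitrarily long geodesics, so $A$ and $A^*$ are infinite.

Let $y \in A$ with $d(\alpha,y) > 2k$, and let $z$ be adjacent to $y$.
Append $z$ to a geodesic from $\alpha$ through $\beta$ to $y$. As long
as the walk is not a geodesic, replace a non-geodesic subwalk of length
at most $k$ by a shorter walk with the same ends. The original length is
at most $d(\alpha,z)+2$, so there are at most two replacements. A
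replaced subwalk cannot lie inside the surviving initial segment of the
original geodesic, so each replacement removes at most $k$ steps from
the end of that segment. The first step therefore survives, and
$z \in A$. Hence $\partial A$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Take $\Gamma$ to be a graph on which $G$ is distance-transitive.
Then $N_r = r$, and $\Gamma$ has a cut by Lemmas~\ref{lem:local}
and~\ref{lem:cut}. So the first alternative of
Theorem~\ref{thm:doubling} holds. The non-trivial suborbits are thus the
spheres of $\Gamma(m,K_{t+1})$, whose sizes $m(m-1)^{r-1}t^r$ are
strictly increasing. The remaining assertions follow.

For the other parts, choose $\Gamma$ with $s = m_1$.

(ii) By Theorem~\ref{thm:doubling} and Lemma~\ref{lem:size} we have
$m_{2^j} \leq m_1^{cj}$. For $r \geq 2$, taking
$j = \lceil \log_2 r \rceil \leq 2\log_2 r$ gives
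$m_r \leq r^{2c \log_2 m_1}$.

(iii) By (ii) we may assume that $\Gamma$ has no cut. By
Lemmas~\ref{lem:local} and~\ref{lem:cut}, all but finitely many spheres
then contain at least two suborbits. So $N_r \geq 2r - C$ for some
constant $C \geq 0$, and Lemma~\ref{lem:size} gives
$m_r \leq m_1^{\lceil (r+C)/2 \rceil}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By (iii) the inequality fails unless $G$ is distance-transitive. In that
case, by (i), it reads $(m-1)^2t^2 > 2mt-1$. For $m=2$ and $t \geq 2$
this holds exactly when $t \geq 4$. For $m>2$ and $t \geq 2$ it always
holds, since $(m-1)t \geq 4$ and $2mt \leq 3(m-1)t$.
\end{proof}

\section{Subdegree growth and ends of orbital graphs} \label{sec:ends}

Theorem~\ref{thm:subexp} will be deduced from the following result.

\begin{thm} \label{thm:linear}
If $\liminf N_r/r$ is finite, then $\Gamma$ has a cut.
\end{thm}

Assume that $\liminf N_r/r$ is finite. Replacing $G$ by its closure in
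$\aut \Gamma$ under pointwise convergence does not change the suborbits,
so we may also assume that vertex stabilisers are compact. The proof
takes two lemmas. The first uses a Busemann function, as in the work of
Tointon and Yadin \cite{TY} on graphs of linear growth.

\begin{lemma}
Some $g \in G$ has no finite cycle on $\Omega$.
\end{lemma}

\begin{proof}
For some $k$ there are infinitely many $r$ such that $G$ has at most $k$
orbits on ordered pairs at distance $r$. Let $y_0, y_1, \ldots$ be a
geodesic ray. For each $x$ the integers $d(x,y_n)-n$ are non-increasing
and bounded below; let $f(x)$ be their eventual value. By the pigeonhole
principle there are $0 \leq i < j \leq k$ such that, for infinitely many
$r$, some $g_r \in G$ maps $(y_i,y_{i+r})$ to $(y_j,y_{j+r})$. By
compactness a subsequence of $(g_r)$ converges to some $g \in G$. From
$d(x^{g_r},y_{j+r}) = d(x,y_{i+r})$ we obtain $f(x^g) = f(x)-(j-i)$ for
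all $x$.
\end{proof}

Fix such a $g$ and put $\alpha_n := \alpha^{g^n}$. For an interval $I$ of
integers, let $G_I$ be the pointwise stabiliser of
$\{\alpha_n \mid n \in I\}$, so that $g^{-1}G_Ig = G_{I+1}$. The size of
the orbit of $\alpha_1$ under $G_{[-l,0]}$ is non-increasing in $l$. Fix
$l \geq 0$ for which it takes its least value $q$, and put
\[ V := G_{[-l,0]}, \qquad W := G_{(-\infty,0]}. \]
The factorisation of $V$ in the next proof is the first step of Willis's
construction of tidy subgroups \cite{Willis}; see also
\cite{MollerTidy}.

\begin{lemma} \label{lem:tidy}
For each $x \in \Omega$, we have $x^{g^nV} = x^{g^nW}$ for all large
$n$.
\end{lemma}

\begin{proof}
By the choice of $l$, the tuple $(\alpha_1, \ldots, \alpha_n)$ has $q^n$
images under $V$, and also under its subgroup $G_{[-l-n,0]}$. So each
$v \in V$ agrees on this tuple with an element of that subgroup. By
compactness, $v$ agrees with some $w \in W$ on every $\alpha_n$ with
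$n \geq -l$. Hence $V = G_{[-l,\infty)}W$.

The orbits of $x$ under the groups $G_{[-l-n,\infty)}$ are finite and
decreasing. By compactness they eventually equal its orbit under
$G_{\mathbb{Z}}$, a subgroup of $W$ normalised by $g$. So for large $n$,
\[ x^{g^nV} = x^{G_{[-l-n,\infty)}g^nW} = x^{G_{\mathbb{Z}}g^nW}
   = x^{g^nW}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $H := \langle W, g \rangle$, and let $F$ be a finite set of vertices
from distinct $H$-orbits. The finite sets $x^{g^nW}$, for $x \in F$ and
$n \in \mathbb{Z}$, are pairwise disjoint. For if not, then
$y^{g^p} \in y^W$ for some vertex $y$ and some $p>0$. Since
$Wg^p \subseteq g^pW$, the element $g^p$ would map the finite set $y^W$
into itself, contrary to the choice of $g$.

By Lemma~\ref{lem:tidy} these sets are $V$-orbits when $n$ is large. Put
$c := d(\alpha,\alpha_1)$, so that
$d(\alpha,x^{g^n}) \leq cn + d(\alpha,x)$ for $n \geq 0$. The ball of
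radius $r$ thus contains at least $|F|r/c - O(1)$ orbits of $V$. It
contains at most $|G_\alpha:V|(N_r+1)$ of them, so
\[ |F| \leq c\,|G_\alpha:V| \liminf_{r \to \infty} N_r/r. \]
Hence $H$ has finitely many orbits, and we may take $F$ to meet them
all. Define
\[ A := \bigcup_{n \geq 0} F^{g^nW}. \]
By the disjointness above, $A$ and $A^*$ are infinite.

The union of the groups $G_{(-\infty,-M]} = g^MWg^{-M}$ is ascending and
is normalised by $g$. We can therefore choose $M \geq 0$ so that each of
the finitely many neighbours of $F$ has the form $x^{g^ju}$, with
$x \in F$, $j \geq -M$ and $u \in G_{(-\infty,-M]}$. If $n \geq M$, then
every neighbour of $F^{g^nW}$ has the form
\[ x^{g^jug^nw} = x^{g^{j+n}(g^{-n}ug^n)w} \]
with $w \in W$. This vertex lies in $A$, because $j+n \geq 0$ and
$g^{-n}ug^n \in W$. So every edge of $\partial A$ meets the finite set
$\bigcup_{0 \leq n < M} F^{g^nW}$, and $A$ is a cut.
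\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
If $\Gamma$ has a cut, apply Theorem~\ref{thm:main}(ii). Otherwise
$N_r/r \to \infty$ by Theorem~\ref{thm:linear}. For every $L>0$,
Lemma~\ref{lem:size} then gives $m_r \leq s^{\lceil r/L \rceil}$ for all
large $r$, so $m_r^{1/r} \to 1$.
\end{proof}

The polynomial bound of Theorem~\ref{thm:main}(ii) does not extend to
groups with one permutation-end: in the wreath products of
\cite[Example~3.6]{Smith}, $\log m_r$ has order $\sqrt{r}$. We do not
know whether a group that is not distance-transitive can have faster
growth than this.

\end{document}
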